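\documentclass[final]{amsart}

\usepackage[centering,text={15.5cm,22cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorema}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fG}{\mathfrak{G}}
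\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{Motives and cohomology rings of relative Hilbert schemes of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a simple normal crossings divisor $D$ on a smooth surface $S$, we find a closed formula for the Betti numbers of the Hilbert scheme of points of $S$ relative to $D$, and lift it to Chow motives. For every such pair we present the cohomology and Chow groups by generators and relations, and give a closed formula for the product.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hilbert Scheme of a Pair}

We work over $\C$. Cohomology groups, Chow groups and motives have rational coefficients, and $\N=\{0,1,2,\dots\}$. Let $S$ be a connected smooth quasi-projective surface, and let $D=D_1+\dots+D_r$ be a simple normal crossings divisor. Each $D_a$ is smooth, but it need not be connected.

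For $r=1$, Li and Wu \cite{LW} enlarged the Hilbert scheme $(S\setminus D)^{[n]}$ to a stack $S^{[n]}_D$ in which points that run into $D$ are caught by a chain of bubbles. For $r\geq 2$ the logarithmic Hilbert schemes of Maulik and Ranganathan \cite{MR1,MR2} depend on a polyhedral choice. In the case of points there is a canonical choice, which is to expand along each $D_a$ independently. These are the grid expansions of \cite{Mok}, and we denote the resulting stack by $S^{[n]}_D$ as well. It is a smooth Deligne--Mumford stack of dimension $2n$, and it is proper if $S$ is projective.

The Betti numbers for $r=1$ were found by Setayesh \cite{Se}. Maulik and Ranganathan \cite[Section 4]{MR2} expressed the cohomology groups of logarithmic Hilbert schemes through those of logarithmic symmetric products. Arena and Song \cite{AS} computed the Chow rings of the analogous spaces for curves, and proposed a complete description of the cohomology and Chow ring for surfaces as a further problem. We give such a description of $S_D^{[n]}$, with rational coefficients.

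\subsection{G\"ottsche's Formula}

Write $P_Y(t)=\sum_i \dim H^i(Y)\,t^i$. For $f=\sum f_it^i\in\mathbb{Z}[t]$ put
\[
G(f)=\prod_{m\geq1}\prod_{i\geq0}\bigl(1-(-1)^it^{i+2m-2}q^m\bigr)^{-(-1)^if_i}.
\]
G\"ottsche's formula \cite{Go,GS} says that $\sum_n q^nP_{S^{[n]}}=G(P_S)$. Its relative version, which Setayesh credits to Pandharipande, is the following.

\begin{theorema}\cite{Se}
If $S$ is projective and $r=1$, then
\[
\sum_n q^nP_{S^{[n]}_D}(t)=\frac{(t^2-1)\,G(P_S)}{t^2G(P_D)-G(t^2P_D)}.
\]
\end{theorema}

The proof in \cite{Se} adds up the contributions of strata, so for non-compact $S$ it computes virtual Poincar\'e polynomials. Our first result gives the actual Betti numbers for every pair.

\begin{theorem}\label{betti}
Put $\omega(k)=k-(k+1)t^2$. Then in $\mathbb{Z}[[q,t]]$ we have
\[
\sum_n q^nP_{S^{[n]}_D}(t)=(1-t^2)^r\sum_{k\in\N^r}t^{2(k_1+\dots+k_r)}\,G(f_k),
\]
where
\[
f_k=P_S+\sum_a\omega(k_a)P_{D_a}+\sum_{a<b}\omega(k_a)\,\omega(k_b)\,\#(D_a\cap D_b).
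\]
\end{theorem}

For $r=1$ the sum is a geometric series, and we recover the formula above.

Theorem \ref{betti} comes from a decomposition without cancellation. For $w\in\N^r$ let $D^w=\bigcap_{w_a>0}D_a$, with $D^0=S$. Denote Chow motives by $\fh$ and the Lefschetz motive by $\LL$. Put
\[
V_w=\bigoplus_{m\geq1}\fh(D^w)\otimes\LL^{m-1}q^m,\qquad \Lambda_l=\LL\oplus\LL^2\oplus\dots\oplus\LL^{l-1},
\]
where $q$ records a grading and $\Lambda_0=\Lambda_1=0$. For $k\in\N^r$ let $[0,k]=\prod_a\{0,\dots,k_a\}$.

\begin{theorem}\label{motive}
If $S$ is projective, there is an isomorphism of graded Chow motives
\[
\bigoplus_n\fh(S_D^{[n]})q^n\;\cong\;\bigoplus_{k\in\N^r}\ \bigoplus_{l:[0,k]\to\N}\ \bigotimes_{w\in[0,k]}\Sym^{l(w)}V_w\ \otimes\ \bigotimes_{a=1}^r\bigotimes_{s=1}^{k_a}\Lambda_{l(a,s)},
\]
where $l(a,s)=\sum_{w_a=s}l(w)$. For quasi-projective $S$ the same formula holds for the cohomology groups with their mixed Hodge structures.
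\end{theorem}

For $r=1$ the right side is $\bigoplus_n\fh(S^{[n]})q^n$ tensored with the tensor algebra on $\bigoplus_{l\geq2}\Sym^lV_1\otimes\Lambda_l$.

\subsection{Nakajima's Basis}

We regard a partition $\lambda\vdash n$ as a family of positive integers $(\lambda_i)_{i\in I}$ indexed by a finite set. We put $\ell(\lambda)=|I|$ and $z_\lambda=|\Aut\lambda|\prod\lambda_i$. Sums over $\lambda\vdash n$ run over isomorphism classes.

Let $S_D^I$ be the space of stable $I$-tuples of points on expansions of $S$. It is an explicit iterated blow-up of $S^I$. Placing a punctual subscheme of length $\lambda_i$ at the $i^{th}$ point, as in \cite{Na}, defines a map $\Phi_\lambda$ from the cohomology (Chow) groups of $S_D^I$ to those of $S_D^{[n]}$. A \emph{product class} is the image of a class which prescribes, for each point, a bubble, and which imposes a condition on the projections of the points to $S$.

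\begin{theorema}\cite{Se}
Let $S=\PP^2$ and let $D$ be a line. The cycle map of $S_D^{[n]}$ is an isomorphism. The cohomology is spanned by product classes, subject only to the Point-Bubble, Point-Point, Point-Line and Line-Line relations.
\end{theorema}

The last three types turn out to be instances of a single relation, and the presentation needs no hypothesis on the pair.

\begin{theorem}\label{relations}
For every pair $(S,D)$, the product classes span the cohomology groups and the Chow groups of $S^{[n]}_D$. In both theories all relations among them follow from
\begin{itemize}
\item the Point-Bubble relations \eqref{R1},
\item the Two-Point relations \eqref{R2}.
\end{itemize}
\end{theorem}

We also determine when the two theories agree.

\begin{corollary}\label{cyclemap}
Let $S$ be projective and $n\geq2$. The cycle map $CH^*(S_D^{[n]})\to H^*(S_D^{[n]})$ is bijective if and only if the cycle map of $S$ is bijective and all components of $D$ are rational.
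\end{corollary}

\subsection{Cup Product}

For projective $S$ and $D=\emptyset$ the cohomology ring is known from \cite{Le,LQW,LS,CG}. The relative answer involves the following coefficients.

Let $J_\theta$ be the integral Jack symmetric functions with parameter $-t_1/t_2$. They are orthogonal for the pairing $\langle p_\lambda,p_\mu\rangle=\delta_{\lambda\mu}z_\lambda(-t_1/t_2)^{\ell(\lambda)}$ on power sums. Define $h_{\lambda\mu\nu}\in\Q(t_1,t_2)$ by
\begin{equation}\label{defh}
\log\sum_\theta\frac{J_\theta(x)J_\theta(y)J_\theta(z)}{\langle J_\theta,J_\theta\rangle}
=\sum_{m\geq1}\ \sum_{\lambda,\mu,\nu\vdash m}\frac{(-t_2)^{\ell(\lambda)+\ell(\mu)+\ell(\nu)}}{t_1t_2^{m+1}}\,h_{\lambda\mu\nu}\,\frac{p_\lambda(x)p_\mu(y)p_\nu(z)}{z_\lambda z_\mu z_\nu}.
\end{equation}
Up to normalization these are the coefficients of Goulden and Jackson \cite{GJ}. They are polynomials in $c_1=t_1+t_2$ and $c_2=t_1t_2$, of degree $m+2-\ell(\lambda)-\ell(\mu)-\ell(\nu)$ in $t_1,t_2$. Polynomiality is known \cite{DF,Moz}, and it also follows from our proof.

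Let $\lambda,\mu,\nu\vdash n$ be indexed by $I,J,K$. A set partition $\pi$ of $I\sqcup J\sqcup K$ is \emph{balanced} if for each block $b$ the restrictions $\lambda_b,\mu_b,\nu_b$ have the same sum. The map $I\to\pi$ is then surjective, and it defines a diagonal embedding $\delta_I:S_D^\pi\to S_D^I$. The same holds for $J$ and $K$. Let $h_b$ be the polynomial $h_{\lambda_b\mu_b\nu_b}$, evaluated at the Chern classes of $T_S(-\log D)$ and pulled back by the $b^{th}$ projection $S_D^\pi\to S$.

\begin{theorem}\label{ring}
In the cohomology ring and in the Chow ring of $S_D^{[n]}$ we have
\begin{equation}\label{product}
\Phi_\lambda(\alpha)\cdot\Phi_\mu(\beta)=\sum_{\nu\vdash n}\frac{(-1)^{n-\ell(\nu)}}{z_\nu}\sum_{\pi\text{ balanced}}\Phi_\nu\,\delta_{K*}\Bigl(\delta_I^*\alpha\cdot\delta_J^*\beta\cdot\prod_{b\in\pi}h_b\Bigr).
\end{equation}
\end{theorem}

Every class is a sum of classes $\Phi_\lambda(\alpha)$, so this determines both rings. When $K_S+D=0$ the coefficients are Hurwitz numbers, and we obtain a logarithmic form of the theorem of Lehn and Sorger \cite{LS} (Example \ref{cy}).

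We claim no novelty for $D=\emptyset$. The proof of Theorem \ref{ring} carries the inductions of Lehn \cite{Le} and of Li, Qin and Wang \cite{LQW} over to non-proper families of surfaces. The appearance of \eqref{defh} in the equivariant cohomology of Hilbert schemes of the plane is explained by Mozgovoy \cite{Moz}.

\subsection{Outline}

Section 2 defines the spaces. Section 3 reduces their cohomology and Chow groups to those of $S_D^I$. Theorems \ref{betti} and \ref{motive} and Corollary \ref{cyclemap} are proved in section 4, Theorem \ref{relations} in section 5, and Theorem \ref{ring} in section 6.

\section{Background Materials}

From now on $\A(Y)$ denotes either $H^*(Y)$, or $CH^*(Y\times T)$ for a fixed smooth projective variety $T$. The arguments apply to both.

\subsection{Informal Description}

For $k\in\N^r$ let $S[k]$ be the fiber product over $S$ of the expansions of length $k_a$ along the $D_a$. Its \emph{interior} is the complement of the singular locus and of the relative divisors. It has one piece for each $w\in[0,k]$. This piece is the torus bundle over $D^w\setminus\bigcup_{w_a=0}D_a$ formed by the punctured normal bundles of the $D_a$ with $w_a>0$. We say that its points have \emph{level} $w$.

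The torus $\prod_a(\C^*)^{k_a}$ acts on $S[k]$. The factor $(a,s)$ scales the $a^{th}$ normal direction at the points with $w_a=s$. A finite subscheme, or a tuple of points, of the interior is \emph{stable} if its stabilizer is finite. This means that for each $a$ and each $1\leq s\leq k_a$ it has a point with $w_a=s$. In particular, stability depends only on the support.

Accordingly, we call a function $I\to\N$ \emph{stable} if its nonzero values form an interval $\{1,\dots,k\}$, possibly empty. A function $v:I\to\N^r$ is stable if all its coordinates $v_a$ are.

\subsection{The Stack of Expansions}

Let $\mathcal{T}$ be the stack of expansions of a smooth pair \cite{LW,ACFW}, and put $\cB=\mathcal{T}^r$. It is a smooth Artin stack of dimension zero. Let $\cS\to\cB$ be the interior of the universal expansion.

For $r=1$ the stack $\cB$ has smooth charts $\mathbb{A}^k$ with coordinates $u_1,\dots,u_k$. If $z$ is a local equation of $D$, then near a point of level $s$ the family $\cS$ is the hypersurface
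\begin{equation}\label{chart}
z=u_1\cdots u_s\,y
\end{equation}
in $S\times\mathbb{A}^k\times\C^*$. In general $\cS$ is the fiber product over $S$ of $r$ such families. Hence $\cS\to\cB$ is smooth of relative dimension two, and its relative tangent bundle is the pullback of $T_S(-\log D)$.

\begin{definition}
$S_D^{[n]}$ is the open substack of stable subschemes in the relative Hilbert scheme of $n$ points of $\cS/\cB$. For a finite set $I$, $S_D^I$ is the open substack of stable tuples in the fiber power $\cS^I$ over $\cB$.
\end{definition}

Both stacks are smooth over $\cB$, the first by Fogarty's theorem.

\subsection{Barycentric Blow-ups}\label{bary}

Let $E_i$, for $i\in I$, be smooth divisors meeting transversally in a smooth variety $Y$, and put $E_J=\bigcap_{i\in J}E_i$. The \emph{barycentric blow-up} $\widetilde Y$ is obtained by blowing up the proper transforms of the $E_J$ in order of decreasing $|J|$. Locally it is the pullback, by a smooth map, of the toric morphism given by the barycentric subdivision of an orthant.

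So $\widetilde Y$ has a divisor $F_J$ for each nonempty $J\subset I$. These divisors meet transversally, and two of them can meet only if one index set contains the other. If $x_J$ is the class of $F_J$, then
\begin{equation}\label{linear}
E_i=\sum_{J\ni i}x_J .
\end{equation}

Stable functions $v:I\to\N$ correspond to chains $J_1\supsetneq\dots\supsetneq J_k\neq\emptyset$, where $J_s=\{i: v(i)\geq s\}$. We call $J_1$ the \emph{support} and $k$ the \emph{length} of $v$. Put $F_v=\bigcap_sF_{J_s}$ and $E_v=E_{J_1}$, with $F_0=\widetilde Y$ and $E_0=Y$. For $\alpha\in\A(E_v)$ we denote by
\[
[v;\alpha]\in\A(\widetilde Y)
\]
the class obtained by pulling $\alpha$ back to $F_v$ and pushing it forward to $\widetilde Y$.

Suppose now that we have $r$ families $(E_{i,a})_{i\in I}$, with all the divisors meeting transversally. Then $\widetilde Y$ denotes the fiber product over $Y$ of the $r$ barycentric blow-ups. It is smooth, since its local model is a product of $r$ smooth toric varieties. For stable $v:I\to\N^r$ let $F_v$ be the fiber product of the $F_{v_a}$, let $E_v=\bigcap_aE_{v_a}$, and define $[v;\alpha]$ as before.

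\begin{theorema}\cite{KS}, \cite[Section 1.5]{AF}, \cite[Section 2.8]{Mok}
Let $Y=S^I$ and let $E_{i,a}$ be the preimage of $D_a$ under the $i^{th}$ projection. Then $S_D^I\cong\widetilde Y$.
\end{theorema}

The statement is local on $S^I$, and the general case follows from $r=1$ by taking fiber products. For $r=1$, the usual charts of $\widetilde Y$ are obtained from \eqref{chart} by placing one point at each positive level and using the torus to set $y=1$ at these points. Under this isomorphism $F_v$ is the closure of the locus where the $i^{th}$ point has level $v(i)$, and $E_v=\prod_iD^{v(i)}$.

\section{Nakajima's Correspondences}

\subsection{Families of Surfaces}

A \emph{family} is a smooth morphism $X\to B$ of relative dimension two between smooth quasi-projective varieties. It need not be proper, and its fibers may be disconnected. For a family, products, symmetric products $X^{(n)}$, Hilbert schemes $X^{[n]}$ and dimensions are all taken relative to $B$. We write $\rho:X^{[n]}\to X^{(n)}$ for the Hilbert--Chow morphism.

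A \emph{correspondence} $Y\rightsquigarrow Y'$ between smooth $B$-schemes is a class in $CH_*(C)$, where $C\subset Y\times Y'$ is closed and proper over $Y'$. We allow $C$ to be enlarged. Correspondences are composed and tensored by refined intersection products \cite[Chapters 8 and 16]{Fu}, and they induce maps $\A(Y)\to\A(Y')$.

For $\lambda\vdash n$ indexed by $I$, let $\Gamma_\lambda\subset X^I\times X^{[n]}$ be the closure of
\[
\Bigl\{(x,Z)\ \Big|\ \text{the $x_i$ are distinct and }\rho(Z)=\sum\lambda_ix_i\Bigr\}.
\]
It has dimension $n+|I|$ and is proper over both factors. So it defines $\Phi_\lambda:X^I\rightsquigarrow X^{[n]}$ and a transpose $\Phi^t_\lambda$. The nested Hilbert scheme $X^{[n,n+1]}$, which is smooth over $B$, defines $\fq:X\times X^{[n]}\rightsquigarrow X^{[n+1]}$.

\begin{lemma}\label{nak}
The following are equalities of cycles on the relevant fiber products over the symmetric product.
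\begin{enumerate}
\item $\Phi_\mu^t\Phi_\lambda=\prod_i\bigl((-1)^{\lambda_i-1}\lambda_i\bigr)\sum_\sigma\sigma_*$, where $\sigma$ runs over the bijections of index sets that carry $\lambda$ to $\mu$.
\item $\sum_{\lambda\vdash n}(-1)^{n-\ell(\lambda)}z_\lambda^{-1}\,\Phi_\lambda\Phi_\lambda^t=\mathrm{id}$.
\item $\fq\,(1\otimes\Phi_\lambda)=\Phi_{(1,\lambda)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The fiber of $\rho$ over a cycle with $k$ distinct points is irreducible of dimension $n-k$. It follows that in each case the dimension of the fiber product is at most that of the cycles. So we only have to compare multiplicities of components. This can be done in Borel--Moore homology, locally in the classical topology of the symmetric product.

Near a finite subset of a fiber, $X$ is the product of an open subset of $B$ with a disjoint union of balls. Thus it is enough to treat $X=\PP^2$. There (1) and (2) are due to de Cataldo and Migliorini \cite{dCM1,dCM2}, with the constant computed in \cite{ES}. They express the decomposition of $R\rho_*\Q$ from \cite{GS} in terms of cycles. In (3) the points are distinct on a dense open subset of each component of top dimension, and there the equality is clear.
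\end{proof}

\subsection{Passing to the Relative Hilbert Scheme}

Let $n\geq1$. The same definition gives $\Gamma_\lambda\subset S_D^I\times_\cB S_D^{[n]}$. It is proper over both factors, because stability depends only on the support. So we have maps $\Phi_\lambda:\A(S_D^I)\to\A(S_D^{[n]})$ and $\Phi_\lambda^t$. The variety $\Gamma_{(1^n)}$ is projective over $S^n$, and it maps properly onto $S_D^{[n]}$. Hence $S_D^{[n]}$ is separated, and it is proper if $S$ is.

To apply results about families, we put
\begin{equation}\label{test}
B=S_D^{\{1,\dots,n\}},\qquad X=\cS\times_\cB B .
\end{equation}
Since $X$ is open in $S_D^{\{1,\dots,n+1\}}$, this is a family. Let $Y$ be $S_D^{[n]}$, or $S_D^I$ with $1\leq|I|\leq n$. Then $Y_B=Y\times_\cB B$ is the stable locus of $X^{[n]}$ or of $X^I$.

\begin{lemma}\label{descent}
The pullback $\A(Y)\to\A(Y_B)$ is injective. For $Y=S_D^I$, every class in its image extends to $X^I$.
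\end{lemma}

\begin{proof}
For $Y=S_D^I$, a surjection $\{1,\dots,n\}\to I$ gives a section of $Y_B\to Y$. For $Y=S_D^{[n]}$, a resolution of $\Gamma_{(1^n)}\subset Y_B$ is proper, surjective and generically finite over $Y$. In both cases injectivity follows from the projection formula.

By \eqref{chart}, for each $a$ the local equations of the $E_{i,a}$ become totally ordered by divisibility on $X^I$. So $X^I\to S^I$ lifts to the blow-up $S_D^I$. The lift agrees with the projection $Y_B\to Y$ on a dense open set, hence on all of $Y_B$. Pulling back by the lift gives the required extension.
\end{proof}

In cohomology, the next statement is the form that the theorem of \cite[Section 4]{MR2} takes for grid expansions.

\begin{proposition}\label{decomp}
The maps $\Phi_\lambda$ induce an isomorphism from the sum of coinvariants
\[
\bigoplus_{\lambda\vdash n}\A(S_D^I)_{\Aut\lambda}\longrightarrow\A(S_D^{[n]}).
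\]
On the summand $\lambda$ it raises codimension by $n-\ell(\lambda)$.
\end{proposition}

\begin{proof}
Identities (1) and (2) of Lemma \ref{nak} for the family \eqref{test} restrict to the stable loci. Pullback along the smooth map $B\to\cB$ commutes with $\Phi_\lambda$ and $\Phi^t_\lambda$. By Lemma \ref{descent} the two identities hold on $\A(S_D^I)$ and $\A(S_D^{[n]})$. The first gives injectivity and the second gives surjectivity.
\end{proof}

\section{Betti Numbers of the Relative Hilbert Scheme of Points}

We use the notation of subsection \ref{bary}. For stable $v:I\to\N^r$, let $x_{a,s}$ be the divisor class attached to the $s^{th}$ member of the chain of $v_a$. An \emph{exponent} for $v$ is a choice of integers
\[
1\leq e_{a,s}\leq|v_a^{-1}(s)|-1,
\]
one for each $a$ and each nonzero value $s$ of $v_a$. The following is a case of the decomposition for wonderful compactifications \cite{Li}. We include the proof because we need the maps.

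\begin{lemma}\label{blowup}
The maps $\alpha\mapsto\prod_{a,s}x_{a,s}^{e_{a,s}-1}\cdot[v;\alpha]$ give an isomorphism $\bigoplus_{v,e}\A(E_v)\to\A(\widetilde Y)$.
\end{lemma}

\begin{proof}
Let $r=1$. After the centers with $|J|>j$ have been blown up, the proper transforms $\widetilde E_J$ with $|J|=j$ are disjoint and have codimension $j$. Moreover $\widetilde E_J$ is the barycentric blow-up of $E_J$ for the divisors $E_i\cap E_J$ with $i\notin J$. Its divisor indexed by $J'$ is cut out by the divisor indexed by $J\cup J'$. All of this is read off from the fan.

The blow-up formula therefore gives
\[
\A(\widetilde Y)=\A(Y)\oplus\bigoplus_{J}\bigoplus_{e=1}^{|J|-1}\A(\widetilde E_J).
\]
Here a class in the summand $(J,e)$ is pulled back to the exceptional divisor, multiplied by $x_J^{e-1}$ and pushed forward. Later centers are transversal to the intersections of earlier exceptional divisors, so this description remains valid on $\widetilde Y$. Now apply induction on $|I|$ to $\widetilde E_J$, with $J$ as the smallest member of the chain.

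For $r>1$, let $Y'$ be the fiber product of the first $r-1$ blow-ups. Then $\widetilde Y$ is the barycentric blow-up of $Y'$ for the preimages $E'_i$ of the $E_{i,r}$. Each $E'_J$ is obtained from $\bigcap_{i\in J}E_{i,r}$ by the same construction with $r-1$ families. The lemma follows by induction on $r$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{motive}}]
The isomorphism of Lemma \ref{blowup} commutes with permutations of $I$. Together with Proposition \ref{decomp} it gives
\begin{equation}\label{sum}
\A(S_D^{[n]})\cong\bigoplus_{\lambda\vdash n}\Bigl(\bigoplus_{v,e}\A\bigl(\textstyle\prod_iD^{v(i)}\bigr)\Bigr)_{\Aut\lambda},
\end{equation}
with a shift in codimension by $\sum_i(\lambda_i-1)+\sum e_{a,s}$. The map is induced by algebraic cycles, so it respects mixed Hodge structures. If $S$ is projective, it is bijective on $CH^*(-\times T)$ for every $T$. By Manin's identity principle it is then an isomorphism of motives. (The motive of the stack $S_D^{[n]}$ is a summand of the motive of a resolution of $\Gamma_{(1^n)}$.)

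Up to relabeling, the pair $(\lambda,v)$ is determined by the numbers $l_m(w)=\#\{i:\lambda_i=m,\ v(i)=w\}$. Its stabilizer is the product of the corresponding symmetric groups, and it fixes every exponent $e$. So the orbit of $(\lambda,v)$ contributes
\[
\bigotimes_{w,m}\Sym^{l_m(w)}\bigl(\fh(D^w)\otimes\LL^{m-1}q^m\bigr)\otimes\bigotimes_{a,s}\Lambda_{|v_a^{-1}(s)|}.
\]
Collecting the terms with given lengths $k_a$ and given sums $l(w)=\sum_ml_m(w)$ proves the theorem.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{betti}}]
Put $L=t^2$. Let $\sigma$ be a permutation of $I$, and let $C$ be its set of cycles. We first compute $\chi(\sigma)=\sum_i(-t)^i\operatorname{tr}\bigl(\sigma\,|\,H^i(S_D^I)\bigr)$.

In Lemma \ref{blowup} only the functions $v$ that are constant on cycles contribute to the trace. A cycle $c$ acting on $H^*(Y)^{\otimes|c|}$ has signed trace $P_Y(-t^{|c|})$. Hence
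\begin{equation}\label{trace}
\chi(\sigma)=\sum_{v:C\to\N^r\text{ stable}}\ \prod_{c\in C}P_{D^{v(c)}}(-t^{|c|})\ \prod_{a,s}\frac{L-\prod_{v_a(c)=s}L^{|c|}}{1-L}.
\end{equation}
We claim that for any $C'\subset C$,
\begin{equation}\label{euler}
\sum_{(B_1,\dots,B_j)}\ \prod_{s=1}^j\frac{L-\prod_{c\in B_s}L^{|c|}}{1-L}=(1-L)\sum_{k\geq0}L^k\prod_{c\in C'}\bigl(k-(k+1)L^{|c|}\bigr),
\end{equation}
where the left sum is over the ordered partitions of $C'$ into nonempty blocks. This is a variant of the classical generating function for derangement polynomials. To prove it, take commuting variables $y_c$ with $y_c^2=0$, and put $y=\sum y_c$ and $y'=\sum L^{|c|}y_c$. The left side is the coefficient of $\prod_{c\in C'}y_c$ in
\[
\Bigl(1-\frac{L(e^y-1)-(e^{y'}-1)}{1-L}\Bigr)^{-1}=\frac{1-L}{e^{y'}-Le^y}=(1-L)\sum_{k\geq0}L^ke^{ky-(k+1)y'},
\]
and so is the right side.

In \eqref{trace}, fix the supports of the $v_a$, apply \eqref{euler} for each $a$, and then sum over the supports. Triple intersections of the $D_a$ are empty, so we obtain
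\[
\chi(\sigma)=(1-L)^r\sum_{k\in\N^r}L^{k_1+\dots+k_r}\prod_{c\in C}f_k(-t^{|c|}).
\]
By Proposition \ref{decomp},
\[
\sum_nq^nP_{S_D^{[n]}}(-t)=\sum_\lambda\frac{q^{|\lambda|}L^{|\lambda|-\ell(\lambda)}}{|\Aut\lambda|}\sum_{\sigma\in\Aut\lambda}\chi(\sigma).
\]
For fixed $k$, the cycle index formula for symmetric groups turns the factor $\prod_cf_k(-t^{|c|})$ into
\[
\exp\sum_{m,j\geq1}\frac{f_k(-t^j)}{j}\,(L^{m-1}q^m)^j .
\]
This is $G(f_k)$ with $t$ replaced by $-t$.
\end{proof}

\begin{example}
Let $D$ be a triangle of lines in $\PP^2$. By Theorem \ref{motive} the odd cohomology of $S_D^{[n]}$ vanishes. The even Betti numbers are $1,5,9,5,1$ for $n=2$ and $1,8,35,58,35,8,1$ for $n=3$.
\end{example}

\begin{proof}[\textbf{Proof of Corollary \ref{cyclemap}}]
By Theorem \ref{motive}, both $\Sym^n\fh(S)$ and $\Sym^{n-2}\fh(S)\otimes\Sym^2\fh(D_a)\otimes\LL$ are summands of $\fh(S_D^{[n]})$. The motive of a nonempty variety contains the unit motive, so $\fh(S)$ and $\fh(D_a)\otimes\LL$ are summands too. Bijectivity of the cycle map passes to summands, and for a curve it forces $b_1=0$.

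Conversely, if $CH^*(S)$ is finite dimensional, then $\fh(S)$ is a sum of powers of $\LL$ \cite{Ki}. If the components of $D$ are also rational, Theorem \ref{motive} shows that $\fh(S_D^{[n]})$ is such a sum.
\end{proof}

\section{Generators and Relations}

\begin{definition}
Let $\lambda\vdash n$ be indexed by $I$, let $v:I\to\N^r$ be stable, and let $\alpha\in\A(\prod_iD^{v(i)})$. The associated \emph{product class} is $\Phi_\lambda[v;\alpha]$. As a generator, it is understood to be linear in $\alpha$ and unchanged when $I$ is relabeled.
\end{definition}

We state the relations on a barycentric blow-up with $r=1$. For general $r$ they are imposed in each coordinate $v_a$ with the other coordinates fixed. On $S_D^{[n]}$ we take their images under the maps $\Phi_\lambda$. Restrictions of classes to subvarieties are left implicit.

Let $C$ be a nonempty subset of $v^{-1}(s)$, and assume that $C\neq v^{-1}(s)$ if $s>0$. Denote by $v^C$ the function obtained by adding one to $v$ on $C$ and on $\{v>s\}$. Geometrically, a new bubble is inserted after level $s$ and the points of $C$ move into it.

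\subsection{Point-Bubble Relations}

Suppose that $v(i)=0$, and let $\iota:E_v\cap E_i\to E_v$ be the inclusion. The pullback of this divisor to $F_v$ is the sum of the $F_{v^C}$ with $i\in C\subset v^{-1}(0)$. So for $\beta\in\A(E_v\cap E_i)$ we have
\begin{equation}\label{R1}
[v;\iota_*\beta]=\sum_{i\in C\subset v^{-1}(0)}[v^C;\beta].
\end{equation}

\subsection{Two-Point Relations}

Suppose that $v(i)=v(j)=s>0$. If a set contains exactly one of $i,j$ and is comparable with every member of the chain of $v$, then it lies strictly between $J_{s+1}$ and $J_s$ (with $J_{k+1}=\emptyset$). So \eqref{linear} gives
\begin{equation}\label{R2}
[v;(E_i-E_j)\alpha]=\sum_{\substack{C\subset v^{-1}(s)\\ i\in C,\ j\notin C}}[v^C;\alpha]-\sum_{\substack{C\subset v^{-1}(s)\\ j\in C,\ i\notin C}}[v^C;\alpha].
\end{equation}

\begin{example}
For a line in $\PP^2$, each point in a bubble carries the class of a point or the class of $D$. The three choices for the pair $i,j$ turn \eqref{R2} into the Point-Point, Point-Line and Line-Line relations of \cite{Se}.
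\end{example}

\subsection{Normal Forms}

Chow groups may have infinite dimension, so completeness of the relations cannot be proved by counting. Instead we reduce each generator to the classes of Lemma \ref{blowup}.

For a set $J$ with $|J|\geq2$, consider the fan in $\mathbb{R}^J/\mathbb{R}(1,\dots,1)$ whose rays are spanned by the indicator vectors $1_{J'}$ of the subsets with $1\leq|J'|\leq|J|-2$, and whose cones correspond to chains. Let $R_J$ be the Chow ring of its toric variety. Write $x_{J'}\in R_J$ for the divisor classes, and put $x_J=-\sum_{i\in J'\neq J}x_{J'}$, which does not depend on $i\in J$. We use two facts.
\begin{itemize}
\item As a vector space, $R_J$ is generated by the classes of orbit closures. The relations are generated by the divisors of characters on orbit closures \cite[Theorem 1]{FMSS}.
\item $R_J$ has a basis of monomials $x_J^{e_1-1}\prod_{s\geq2}x_{J_s}^{e_s}$, where $J=J_1\supsetneq\dots\supsetneq J_k\supsetneq J_{k+1}=\emptyset$ and $1\leq e_s\leq|J_s\setminus J_{s+1}|-1$. This is the basis of Feichtner and Yuzvinsky \cite{FY} for the uniform matroid of rank $|J|-1$ on $J$.
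\end{itemize}

\begin{lemma}\label{complete}
Let $M$ be the quotient of $\bigoplus_v\A(E_v)$ by the relations \eqref{R1} and \eqref{R2}. Then $M\to\A(\widetilde Y)$ is an isomorphism.
\end{lemma}

\begin{proof}
First let $r=1$. We call a generator \emph{lower} than $(k,J)$ if its length is less than $k$, or if its length is $k$ and its support has more than $|J|$ elements. Modulo lower terms, the generators of length $k\geq1$ and support $J$ satisfy the following relations in $M$.
\begin{enumerate}
\item[(i)] $[v;\alpha]\equiv0$ if $v^{-1}(1)$ is a single element $i$. Indeed $v=w^{\{i\}}$ for some $w$ with $w(i)=0$, and all other terms of \eqref{R1} for $w$ and $i$ are lower.
\item[(ii)] The right side of \eqref{R2} is $\equiv0$, for any function of length $k-1$ and support $J$.
\end{enumerate}
If $|J|=1$, these generators all vanish by (i). If $|J|\geq2$, those not covered by (i) correspond to the cones of dimension $k-1$ of the above fan, and (ii) gives the divisors of characters. By the first fact, $R_J^{k-1}\otimes\A(E_J)$ maps onto their span modulo lower terms.

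Next we lift the classes of Lemma \ref{blowup} to $M$. Let $J_s$ be a member of the chain of a stable function $w$. Choose $i$ with $w(i)=s$, and if $s\geq2$ choose $j$ with $w(j)=s-1$. Then \eqref{linear} gives, in $\A(\widetilde Y)$,
\begin{equation}\label{rule}
x_{J_s}\cdot[w;\alpha]=[w;(E_i-E_j)\alpha]-\sum_{J'}\bigl(1_{J'}(i)-1_{J'}(j)\bigr)[w+J';\alpha].
\end{equation}
Here $J'$ runs over the new sets that can be inserted into the chain, $w+J'$ is the longer chain, and the terms involving $j$ are omitted if $s=1$. Fix such choices for all $w$ and $s$. Repeated use of \eqref{rule} writes $\prod x_{J_s}^{e_s-1}\cdot[v;\alpha]$ as a sum of generators. This defines a linear map
\[
N:\bigoplus_{v,e}\A(E_v)\to M
\]
whose composition with $M\to\A(\widetilde Y)$ is the isomorphism of Lemma \ref{blowup}. It remains to show that $N$ is surjective.

The generators with $v=0$ are in the image. Let $v\neq0$ have support $J$ and exponent $e$, and put $k=\sum e_s$. Every term of $N(v,e,\alpha)$ has length at most $k$, and its support contains $J$. A term is therefore lower than $(k,J)$ unless we have inserted a set $J'\subsetneq J$ at every step. If only these insertions are kept, \eqref{rule} becomes a valid rule for multiplying orbit closures by $x_{J_s}$ in $R_J$. Hence, modulo lower terms, $N(v,e,\alpha)$ is the image of
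\[
x_J^{e_1-1}\prod_{s\geq2}x_{J_s}^{e_s}\otimes\alpha .
\]
By the second fact these elements span $R_J^{k-1}\otimes\A(E_J)$. Induction along the order shows that $N$ is surjective.

For $r>1$, apply this case to $Y'$ and the divisors $E_i'$ from the proof of Lemma \ref{blowup}. By induction on $r$, each group $\A(E'_J)$ is presented by classes $[v';\alpha]$ and the relations in the first $r-1$ coordinates. The relations in the last coordinate involve restriction to $E'_i$, pushforward from $E'_i$ and multiplication by $E'_i$. By transversality, these operations act on $[v';\alpha]$ through the corresponding operations on $\alpha$. So we obtain the stated presentation.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{relations}}]
Lemma \ref{complete} presents $\A(S_D^I)$. Passing to coinvariants for $\Aut\lambda$ imposes invariance under relabeling. Now apply Proposition \ref{decomp}.
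\end{proof}

\section{Proof of Theorem \ref{ring}}

We prove \eqref{product} for every family $X\to B$ and then apply Lemma \ref{descent}. We first show that the product is given by some formula that does not depend on the family. Then we compute its coefficients on the affine plane. We write $c_1^{(i)},c_2^{(i)}$ for the Chern classes of $T_{X/B}$ on the $i^{th}$ factor of a fiber power.

\subsection{Universal Correspondences}

\begin{definition}
A correspondence $X^I\rightsquigarrow X^J$, given for all families, is \emph{universal} if it has the form
\[
\sum_\pi\delta_{J*}\circ\varphi_\pi\circ\delta_I^* .
\]
Here $\pi$ runs over the set partitions of $I\sqcup J$ all of whose blocks meet $J$, and $\delta_I:X^\pi\to X^I$ and $\delta_J:X^\pi\hookrightarrow X^J$ are the natural maps. Each $\varphi_\pi$ is a polynomial in the $c_1^{(b)},c_2^{(b)}$, $b\in\pi$, which does not depend on the family.

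A correspondence between products of Hilbert schemes is universal if it becomes so whenever we precompose with a tensor product of maps $\Phi_\lambda$ and postcompose with a tensor product of maps $\Phi^t_\mu$.
\end{definition}

Universal correspondences are closed under linear combinations and tensor products. They are also closed under composition. For fiber powers this follows from the excess intersection formula: $X^\pi\times_{X^J}X^{\pi'}$ is again a fiber power, and the class of the excess bundle is a sum of pullbacks of $T_{X/B}$. For Hilbert schemes it follows by inserting Lemma \ref{nak}(2). The same lemma shows that $\Phi_\lambda$, $\Phi_\lambda^t$ and $\fq$ are universal.

\subsection{Lehn's Formula}

Let $\fd$ be multiplication by $c_1(\cO^{[n]})$ on $X^{[n]}$. For a single projective surface, the following formula is \cite[Theorem 3.10]{Le} in cohomology, and it is proved for Chow groups in \cite{MN}.

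\begin{lemma}\label{lehn}
For every family we have
\[
\fd\,\Phi_\lambda=-\sum_{\{i,j\}\subset I}\lambda_i\lambda_j\,\Phi_{\lambda^{ij}}\Delta_{ij}^*+\sum_{i\in I}\frac{\lambda_i}2\sum_{0<m<\lambda_i}\Phi_{\lambda^{i,m}}\Delta_{i*}-\sum_{i\in I}\binom{\lambda_i}2\Phi_\lambda\,c_1^{(i)} .
\]
Here $\lambda^{ij}$ is obtained by joining two different parts $\lambda_i$ and $\lambda_j$, and $\lambda^{i,m}$ by cutting $\lambda_i$ into $m$ and $\lambda_i-m$. The maps $\Delta$ are the corresponding diagonals. In particular $\fd$ is universal.
\end{lemma}

\begin{proof}
By Lemma \ref{nak}(2) we may compose with $\Phi_\mu^t$, where $\mu$ is indexed by $J$. Both sides become classes of dimension $d=|I|+|J|-1$ on $W=X^I\times_{X^{(n)}}X^J$.

The set $W$ is stratified by the set partitions $\pi$ of $I\sqcup J$ that record which points coincide. On each block, $\lambda$ and $\mu$ have the same sum, so each block has at least two elements. The stratum has dimension $2|\pi|$. We may remove the strata of dimension less than $d$. In the remaining ones all blocks have two elements, except for at most one block with three. Such a stratum is the intersection of $W$ with the open set $U_\pi$ where points from different blocks are distinct. So it suffices to compare the two sides on each $U_\pi$.

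The map $\prod_bX^{[|\lambda_b|]}\dashrightarrow X^{[n]}$ is \'etale where the supports are disjoint. Over $U_\pi$ it identifies $\Gamma_\lambda$ and $\Gamma_\mu$ with products over the blocks, and $\fd$ with a sum over the blocks. Thus the left side is a sum over $b$ of the left side for the block $b$, multiplied by the constants of Lemma \ref{nak}(1) for the other blocks. The right side has the same form. We are reduced to a single block, and then $W=X$ as a set.

If the block has three elements, both sides are multiples of $[X]$. The multiplicities are local, as in Lemma \ref{nak}, and they agree by Lehn's theorem for $\PP^2$.

If the block has two elements, then $\lambda=\mu=(n)$, and the left side is a class $\kappa(X/B)\in CH^1(X)$. It commutes with base change, since $\Gamma_{(n)}$ is locally a product over $B$. Consider the deformation of $X\times_BX$ to the normal bundle of the diagonal. It is a family over $X\times\mathbb{A}^1$ with a section. Pull back its class $\kappa$ along this section. Over $1\in\mathbb{A}^1$ we get $\kappa(X/B)$. Over $0$ we get the class $\kappa$ of the family $T_{X/B}\to X$, restricted to the zero section. By homotopy invariance the two are equal.

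The second class is the value on $T_{X/B}$ of a degree one characteristic class of rank two bundles. So it is a constant multiple of $c_1(T_{X/B})$ \cite[Theorem 1.3]{To}. Lehn's theorem for $\PP^2$ determines the constant.
\end{proof}

\subsection{Chern Characters}

Let $Z\subset X\times X^{[n]}$ be the universal subscheme. The localized Chern character of $\cO_Z$ \cite[Section 18.1]{Fu}, multiplied by $\mathrm{td}(T_{X/B})$, is a class in $CH_*(Z)$. Multiplying by its part of codimension $k$ in $Z$ and pushing forward defines
\[
\fG_k:X\times X^{[n]}\rightsquigarrow X^{[n]} .
\]

\begin{lemma}\label{chern}
The correspondence $\fG_k$ is universal.
\end{lemma}

\begin{proof}
On $X\times X^{[n-1,n]}$ there is an exact sequence
\[
0\to\gamma_*\mathcal{L}\to\cO_{Z_n}\to\cO_{Z_{n-1}}\to0 .
\]
Here $\gamma$ is the graph of the extra point, and $\mathcal L$ is a line bundle with $c_1(\mathcal L)=c_1(\cO^{[n]})-c_1(\cO^{[n-1]})$. Additivity and the Riemann--Roch formula for $\gamma$ give
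\begin{equation}\label{comm}
\fG_k(1\otimes\fq)=\fq(1\otimes\fG_k)\sigma+\frac1{k!}\bigl((\operatorname{ad}\fd)^k\fq\bigr)(\Delta^*\otimes1),
\end{equation}
where $\sigma$ exchanges the two factors $X$.

We use induction on $n$, the case $n=0$ being trivial. Let $\mathcal N$ be the set of universal correspondences $\xi$ with target $X^{[n]}$ for which $\fG_k(1\otimes\xi)$ is universal. It is closed under linear combinations and under precomposition with universal correspondences. It is closed under $\xi\mapsto\fd\xi$, since $\fG_k$ commutes with $\fd$. By \eqref{comm} and the induction hypothesis it contains $\fq$. Hence it contains $\Phi_\lambda$ whenever $\lambda$ has a part equal to $1$.

Suppose that $\mathcal N$ contains $\Phi_\lambda$ whenever $\lambda$ has a part equal to $m$, and let $(m+1,\mu)\vdash n$. Apply Lemma \ref{lehn} to $(1,m,\mu)$. Every term keeps the part $1$ or the part $m$, except for the term that joins these two parts. Therefore $\Phi_{(m+1,\mu)}\Delta_{12}^*\in\mathcal N$. Precomposing with pullback along the projection that forgets the first point gives $\Phi_{(m+1,\mu)}\in\mathcal N$.

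So $\mathcal N$ contains every $\Phi_\lambda$, and $\fG_k$ is universal.
\end{proof}

\begin{lemma}\label{univ}
The product $\fm:X^{[n]}\times X^{[n]}\rightsquigarrow X^{[n]}$ is universal.
\end{lemma}

\begin{proof}
Let $\mathcal M$ be the set of universal $\xi:X^I\rightsquigarrow X^{[n]}$, for varying $I$, such that $\fm(\xi\otimes1)$ is universal. It is closed under linear combinations and under precomposition with universal correspondences.

For $\lambda$ indexed by $I$ with $|\lambda|\leq n$, put $d(\lambda)=|\lambda|-\ell(\lambda)$ and define two correspondences $X^I\rightsquigarrow X^{[n]}$.
\begin{itemize}
\item $\Psi_\lambda$ is pullback to $X^I\times X^{n-|\lambda|}$, followed by $\Phi_{(\lambda,1^{n-|\lambda|})}$.
\item $\Theta_\lambda$ is the composition of the $\fG_{\lambda_i-1}$, $i\in I$, applied to the unit $\frac1{n!}\Phi_{(1^n)}(1)$.
\end{itemize}
By the projection formula, $\fm(\Theta_\lambda\otimes1)$ is the composition of the $\fG_{\lambda_i-1}$. So $\Theta_\lambda\in\mathcal M$ by Lemma \ref{chern}. We show that $\Psi_\lambda\in\mathcal M$ by lexicographic induction on $(d(\lambda),\ell(\lambda))$. This proves the lemma, since $\Psi_\lambda=\Phi_\lambda$ when $|\lambda|=n$.

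Expand $\Theta_\lambda$ by Lemma \ref{nak}(2) into terms $\Phi_\mu\Phi_\mu^t\Theta_\lambda$, with $\mu\vdash n$ indexed by $J$. The class $\Phi^t_\mu\Theta_\lambda$ is supported on the union of the graphs of the maps $\delta_f:X^J\to X^I$ induced by functions $f:I\to J$. It has codimension $d(\lambda)-d(\mu)$ in this union. So the terms with $d(\mu)>d(\lambda)$ vanish. The terms with $d(\mu)<d(\lambda)$ lie in $\mathcal M$ by induction.

If $d(\mu)=d(\lambda)$, then $\Phi^t_\mu\Theta_\lambda=\sum_fa_f\delta_f^*$. We compute the multiplicities where the points of $X^J$ are distinct. There the Hilbert scheme is \'etale locally a product, and Riemann--Roch gives
\[
a_f=\prod_{j\in J}\int_{H_{\mu_j}}\ \prod_{f(i)=j}\ch_{\lambda_i-1}(\cO^{[\mu_j]}),
\]
where $H_m$ is the punctual Hilbert scheme, of dimension $m-1$. Thus $a_f=0$ unless $\mu_j-1=\sum_{f(i)=j}(\lambda_i-1)$ for all $j$. In that case $\mu_j=1$ outside $f(I)$, so $\Phi_\mu\delta_f^*$ is restriction to a diagonal followed by $\Psi_{\mu|f(I)}$.

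If $f$ is not injective, this lies in $\mathcal M$ by induction. If $f$ is injective, then $\mu=(\lambda,1^{n-|\lambda|})$ and $\Phi_\mu\delta_f^*=\Psi_\lambda$. At least one such $f$ exists, and all of them have the same coefficient $\prod_i\int_{H_{\lambda_i}}\ch_{\lambda_i-1}(\cO^{[\lambda_i]})$.

On $(\mathbb{A}^2)^{[m]}$ one has $\ch_{m-1}(\cO^{[m]})=\frac{(-1)^{m-1}}{m!}\Phi_{(m)}(1)$ by \cite[Theorem 4.10]{Le}. By Lemma \ref{nak}(1), its integral over $H_m$ is $1/(m-1)!$. Hence $\Theta_\lambda$ is a nonzero multiple of $\Psi_\lambda$ plus an element of $\mathcal M$, and $\Psi_\lambda\in\mathcal M$.
\end{proof}

\subsection{Computation of the Coefficients}

Let $(\C^*)^2$ act on $\mathbb{A}^2$ with tangent weights $t_1,t_2$. For $\lambda,\mu,\nu\vdash m$ define, by localization,
\[
\langle\lambda,\mu,\nu\rangle=\int_{(\mathbb{A}^2)^{[m]}}\Phi_\lambda(1)\,\Phi_\mu(1)\,\Phi_\nu(1)\in\Q(t_1,t_2).
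\]
We set $\langle\lambda,\mu,\nu\rangle=0$ and $h_{\lambda\mu\nu}=0$ if the three sums are not equal.

\begin{lemma}\label{jack}
We have
\[
\langle\lambda,\mu,\nu\rangle=\sum_\pi\prod_{b\in\pi}\frac{h_{\lambda_b\mu_b\nu_b}}{t_1t_2},
\]
where $\pi$ runs over the set partitions of $I\sqcup J\sqcup K$.
\end{lemma}

\begin{proof}
This is essentially \cite[Theorem 2.6]{Moz}; we check the normalization. Write $J_\theta=\sum_\lambda J_{\theta\lambda}p_\lambda$. The class of the fixed point $\theta\vdash m$ is $t_2^m\sum_\lambda t_1^{\ell(\lambda)}J_{\theta\lambda}\Phi_\lambda(1)$, by a theorem of Nakajima, Vasserot and Li--Qin--Wang; see \cite{OP} or \cite[(2.8)]{Moz}.

By Lemma \ref{nak}(1), the restriction of $\Phi_\lambda(1)$ to $\theta$ is $(-t_2)^{m-\ell(\lambda)}z_\lambda J_{\theta\lambda}$, and the Euler class at $\theta$ is $(-t_2^2)^m\langle J_\theta,J_\theta\rangle$. Hence
\[
\frac{\langle\lambda,\mu,\nu\rangle}{z_\lambda z_\mu z_\nu}=\frac{t_2^m}{(-t_2)^{\ell(\lambda)+\ell(\mu)+\ell(\nu)}}\sum_{\theta\vdash m}\frac{J_{\theta\lambda}J_{\theta\mu}J_{\theta\nu}}{\langle J_\theta,J_\theta\rangle}.
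\]
The factor in front of the sum is multiplicative under unions of partitions. So the lemma follows from \eqref{defh} and the exponential formula.
\end{proof}

\begin{proposition}\label{families}
Formula \eqref{product} holds on $X^{[n]}$ for every family, with $X^I$ in place of $S_D^I$ and $T_{X/B}$ in place of $T_S(-\log D)$.
\end{proposition}

\begin{proof}
By Lemma \ref{univ} there are polynomials $\varphi_\pi$, independent of the family, such that
\begin{equation}\label{unknown}
\Phi_\nu^t\bigl(\Phi_\lambda(\alpha)\cdot\Phi_\mu(\beta)\bigr)=\sum_\pi\delta_{K*}\bigl(\delta_I^*\alpha\cdot\delta_J^*\beta\cdot\varphi_\pi\bigr).
\end{equation}
Put $\varphi_\pi=0$ if some block of $\pi$ misses $K$. By Lemma \ref{nak}(2) it suffices to show that $\varphi_\pi=\prod_{b\in\pi}h_b$ for every $\pi$.

Fix a set partition $\tau$ of $I\sqcup J\sqcup K$. Let $X$ be a disjoint union of planes, one for each block of $\tau$, and let a separate copy of $(\C^*)^2$ act on each plane. The associated bundles over products of projective spaces are families, so \eqref{unknown} holds in equivariant cohomology.

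The partition $\tau$ picks out a component of each of $X^I$, $X^J$ and $X^K$. Take for $\alpha$ and $\beta$ the fundamental classes of the first two, and integrate \eqref{unknown} over the third. The Hilbert scheme of $X$ is a disjoint union of products of Hilbert schemes of planes, so we obtain
\[
\prod_{b\in\tau}\langle\lambda_b,\mu_b,\nu_b\rangle=\sum_{\pi\text{ refines }\tau}\frac{\varphi_\pi}{\prod_{b'\in\pi}c_2^{(b')}} .
\]
Here the variables of each block are evaluated at the weights of the plane that contains it.

Different planes have independent weights, so this equation determines $\varphi_\tau$ from the $\varphi_\pi$ with $\pi$ strictly finer. Hence the system of these equations, for all $\tau$, has a unique solution. By Lemma \ref{jack} it is solved by $\varphi_\pi=\prod_bh_b$.

In particular $\varphi_\pi=0$ unless $\pi$ is balanced. The case of one block shows that $h_{\lambda\mu\nu}\in\Q[c_1,c_2]$.
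\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{ring}}]
Consider the family \eqref{test}. By Lemma \ref{descent} the pullbacks of $\alpha$ and $\beta$ extend to $X^I$ and $X^J$. Apply Proposition \ref{families} to these extensions.

The correspondences $\Phi$ preserve supports, and so do the maps $\delta_I,\delta_J,\delta_K$ for balanced $\pi$. Hence they commute with restriction to the stable loci. Since $T_{X/B}$ is the pullback of $T_S(-\log D)$, the restricted identity is the pullback of \eqref{product} to $S_D^{[n]}\times_\cB B$. This pullback is injective by Lemma \ref{descent}.
\end{proof}

\begin{example}
For $n=2$ we have $h_{(2)(2)(2)}=-4c_1$ and $h_{(2)(2)(1,1)}=-4$. If $\delta:S\to S_D^{\{1,2\}}$ is the diagonal, then
\[
\Phi_{(2)}(\alpha)\cdot\Phi_{(2)}(\beta)=-2\,\Phi_{(2)}\bigl((K_S+D)\alpha\beta\bigr)-2\,\Phi_{(1,1)}\bigl(\delta_*(\alpha\beta)\bigr).
\]
\end{example}

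\begin{example}\label{cy}
Suppose that $K_S+D=0$, as happens for a toric surface with its boundary or for $\PP^2$ with a smooth cubic. We may then put $t_1=-t_2$, and the Jack functions become multiples of Schur functions. By the Frobenius formula, \eqref{defh} gives for $\lambda,\mu,\nu\vdash m$
\[
h_{\lambda\mu\nu}=(-1)^{m-1}\frac{z_\lambda z_\mu z_\nu}{m!}\,N_{\lambda\mu\nu}\,(-c_2)^g,\qquad 2g=m+2-\ell(\lambda)-\ell(\mu)-\ell(\nu).
\]
Here $N_{\lambda\mu\nu}$ is the number of triples of permutations of cycle types $\lambda,\mu,\nu$ that have product one and generate a transitive group. Since $c_2^2=0$ on $S$, only $g=0$ and $g=1$ contribute to \eqref{product}.
\end{example}

\begin{remark}
Other polyhedral choices give birational stacks with different Betti numbers, so Theorems \ref{betti}--\ref{relations} are statements about grid expansions. The product formula does not depend on this choice in the following sense. Let $\cB'\to\cB$ be a projective morphism with $\cB'$ smooth, for instance a smooth projective subdivision. Then Proposition \ref{decomp} and Theorem \ref{ring} hold for the Chow groups of the base changes of $S_D^{[n]}$ and $S_D^I$ to $\cB'$. The proofs apply to the base change of \eqref{test}, except that the extension in Lemma \ref{descent} is now obtained by taking closures of cycles.
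\end{remark}

\end{document}
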